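\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide, labelindent=0pt,label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\B}{\mathcal B}
\newcommand{\TL}{\mathcal T_L^{\,\prime}}

\title{Entropy, finite propagation speed and Schauder regularity on infinite dimensional compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

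\begin{document}
\maketitle
\vspace{-1em}

\begin{abstract}
Let $L$ be a bi-invariant Laplacian on a compact connected metrizable group. Bendikov, Chen and Saloff-Coste proved that, under a bound on the heat kernel, a distribution solution of $LU=F$ is classical wherever $F$ is H\"older continuous. We give a short proof of their theorem, based on Jensen's inequality and the finite propagation speed of waves on Lie quotients. It uses no Riesz transforms, Gaussian bounds or hypoellipticity, and it improves the exponents. If $\log\mu_t(e)=O(t^{-\lambda})$ and $F$ is H\"older of order $\theta<1$, then the second derivatives of $U$ are H\"older of the same order, and the series defining $LU$ converges in every H\"older norm of order less than $\theta-\lambda$. An example shows that this loss cannot be reduced.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Euclidean domain, a distribution whose Laplacian is H\"older continuous has H\"older continuous second derivatives. With infinitely many variables a further question arises. The Laplacian is now a series of second derivatives, and one has to know whether this series converges.

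Take for instance $L=-\sum_i a_i\partial_i^2$ on the torus $\mathbb T^\infty$, and measure H\"older continuity in the intrinsic distance of $L$. Suppose that $LU=F$ in the sense of distributions and that $F$ is H\"older continuous in an open set $\Omega$. Are the $\partial_i^2U$ continuous in $\Omega$, and is $F$ the sum of the series $-\sum_i a_i\partial_i^2U$ there? Questions of this kind go back to \cite[Chapter 5]{Bendikov}, and the answer depends on the growth of the $a_i$. The main theorem of Bendikov, Chen and Saloff-Coste \cite[Section 6.4]{BCS} answers yes for $a_i=2^i$. It applies to any bi-invariant Laplacian on a compact connected metrizable group whose heat kernel satisfies $\log\mu_t(e)=O(t^{-\lambda})$, with $\lambda$ small compared with the H\"older exponent of $F$.

The proof in \cite{BCS} has several stages. Martingale inequalities give dimension-free $L^p$ bounds for Riesz transforms of orders one and two. These are carried to $p=1,\infty$ by letting $p$ depend on time, and are combined with the $L^1$-differentiability of the semigroup to compare two scales of Lipschitz spaces. The result is then localized using Gaussian bounds for derivatives of the heat kernel \cite{BSC2002} and the hypoellipticity theory of \cite{BSC2006}. We replace all of this by two steps.

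The first step is a global estimate in the uniform norm. The semigroup method for dimension-free Schauder estimates, known from \cite{CDP,ABP,LR} in linear spaces, handles each second derivative separately. To handle their sum, we move one of the two derivatives onto the heat kernel and bound the $L^1$ norm of its gradient by its entropy, which is at most $\log\mu_t(e)$. The gradient bounds needed for both purposes are the classical reverse Poincar\'e and reverse logarithmic Sobolev inequalities \cite[Sections 4.7 and 5.5]{BGL}. In our setting they follow from one application of Jensen's inequality.

The second step replaces a local solution by a global one. We write $1=\Phi(\sqrt L)+L\Psi(\sqrt L)$, where the first term smooths distributions and $\Psi(\sqrt L)$ barely moves supports. This use of the wave equation originates in \cite{CGT}. The same splitting appears in \cite{BCF}, and as a reproducing formula for harmonic functions on doubling spaces in \cite[Lemma 4.6]{CJKS}. In infinite dimension, a Schwartz function $\Phi$ need not be smoothing. What makes the method work is that the spectrum of $L$ requires only the decay $e^{-cs^\gamma}$ with some $\gamma<1$, and such decay is compatible with a compactly supported Fourier transform \cite{Ingham}.

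The outcome is Theorem \ref{thm:main}. It contains the local H\"older results of \cite[Propositions 6.14, 6.16 and 6.18]{BCS}, with weaker restrictions on $\lambda$ and better exponents (Remark \ref{rem:compare}). Section \ref{sec:sharp}, which is not needed for the proof, shows that the loss in the convergence statement is optimal. The Riesz transform bounds and the $L^p$ theory of \cite{BCS} are of independent interest, and we neither use nor reprove them.

\section{The setting}

We work in the framework of \cite{BSC2001,BSC2002} and \cite[Section 2]{BCS}. Let $G$ be a compact connected metrizable group with identity $e$ and Haar probability measure $\nu$. It is the projective limit of a sequence of compact connected Lie groups $G_\alpha$. We regard functions on $G_\alpha$ as functions on $G$, so that the space of (real) Bruhat test functions is the increasing union
\[
\B(G)=\bigcup_\alpha \mathcal C^\infty(G_\alpha).
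\]
It is dense in $\mathcal C(G)$. For an open set $\Omega$, let $\B_0(\Omega)$ consist of the test functions with support in $\Omega$. We write $\Omega_1\Subset\Omega$ when $\overline{\Omega_1}\subset\Omega$. In that case some $\chi\in\B_0(\Omega)$ satisfies $0\le\chi\le1$ and $\chi=1$ on $\Omega_1$.

Let $(\mu_t)_{t>0}$ be a symmetric, central, non-degenerate Gaussian convolution semigroup on $G$, and put
\[
H_tf(x)=e^{-tL}f(x)=\int_G f(xy)\,d\mu_t(y).
\]
Fix a projective basis $(X_i)_{i\in I}$ of left-invariant vector fields such that $L=-\sum_iX_i^2$ on $\B(G)$ \cite[Theorem 2.4]{BSC2002}. Here $I$ is $\{1,2,\dots\}$ or a finite initial segment of it. Write $\nabla f=(X_if)_{i\in I}$, let $|\cdot|$ be the $\ell^2$ norm, and set $\|\nabla f\|_\infty=\sup_G|\nabla f|$. We use the following standard facts.
\begin{itemize}
\item On each $G_\alpha$, only finitely many $X_i$ are non-zero. They form an orthonormal frame for a bi-invariant Riemannian metric whose Laplace--Beltrami operator is $-L$.
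\item Since $\mu_t$ is central, $H_t$ and $L$ commute with all translations, hence with every $X_i$.
\item For a bounded real function $\omega$, the operator $\omega(\sqrt L)$ is bounded and self-adjoint on $L^2(G)$ and preserves each $\mathcal C^\infty(G_\alpha)$.
\item Waves on a compact Riemannian manifold travel at speed at most one \cite[Section 1]{CGT}. That is, for $\phi\in\mathcal C^\infty(G_\alpha)$,
\begin{equation}\label{eq:wave}
\supp\big(\cos(\tau\sqrt L)\phi\big)\ \text{ lies within distance $|\tau|$ of $\supp\phi$ in $G_\alpha$.}
\end{equation}
\end{itemize}

\begin{defn}
The semigroup has property $(\mathrm{CK}\lambda)$ if each $\mu_t$ has a continuous density, also denoted by $\mu_t$, and there is $A>0$ such that
\[
\log\mu_t(e)\le At^{-\lambda},\qquad 0<t\le1.
\]
It has property $(\mathrm{CK}0^+)$ if this holds for every $\lambda>0$.
\end{defn}

\emph{Throughout, we assume $(\mathrm{CK}\lambda)$ for some $\lambda\in(0,1)$.} Applying the Cauchy--Schwarz inequality to $\mu_t=\mu_{t/2}*\mu_{t/2}$ shows that $\mu_t(x)\le\mu_t(e)$. Hence
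\begin{equation}\label{eq:ultra}
\|H_tf\|_\infty\le e^{At^{-\lambda}}\|f\|_2,\qquad 0<t\le1.
\end{equation}

The intrinsic distance of $L$ is
\[
d(x,y)=\sup\{|f(x)-f(y)|: f\in\B(G),\ \|\nabla f\|_\infty\le1\}.
\]
It is left-invariant. By a \emph{unit vector} we mean a finite sum $X=\sum c_iX_i$ with $\sum c_i^2=1$. For $f\in\B(G)$ we have $|\nabla f|=\sup_X|Xf|$, the supremum being over unit vectors. The definition of $d$ therefore gives, for such $f$ and $X$,
\begin{equation}\label{eq:dist}
|f(x)-f(y)|\le\|\nabla f\|_\infty\,d(x,y),\qquad d(x,x\exp sX)\le|s|.
\end{equation}

\section{Gradient bounds of the heat semigroup}

\subsection{Two consequences of Jensen's inequality}

\begin{lem}\label{lem:grad}
\begin{enumerate}
\item For $f\in\B(G)$ and $t>0$,
\begin{equation}\label{eq:grad}
\|\nabla H_tf\|_\infty\le t^{-1/2}\|f\|_\infty.
\end{equation}
\item For any finite family $g=(g_i)_{i\in J}$ in $\B(G)$, $J\subset I$, and $0<t\le1$,
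\begin{equation}\label{eq:div}
\Big\|\sum_{i\in J}X_iH_tg_i\Big\|_\infty\le 2\sqrt A\;t^{-(1+\lambda)/2}\,\big\||g|\big\|_\infty.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in\B(G)$, and let $\Theta(u)=u^2$ or, if $f>0$, $\Theta(u)=u\log u$. In both cases the function $(u,p)\mapsto\Theta''(u)|p|^2$ is convex. Put $f_s=H_{t-s}f$, so that $H_sf_s=H_tf$ and $H_s\nabla f_s=\nabla H_tf$. The chain rule and Jensen's inequality give
\[
\frac{d}{ds}H_s\Theta(f_s)=H_s\big(\Theta''(f_s)|\nabla f_s|^2\big)\ge\Theta''(H_tf)|\nabla H_tf|^2.
\]
Integrating over $0<s<t$, we obtain
\begin{equation}\label{eq:jensen}
t\,\Theta''(H_tf)|\nabla H_tf|^2\le H_t\Theta(f)-\Theta(H_tf).
\end{equation}
The choice $\Theta(u)=u^2$ proves (i).

For (ii), choose $\alpha$ such that all the $g_i$ belong to $\mathcal C^\infty(G_\alpha)$, and let $h_t$ be the heat kernel of $G_\alpha$. It is a smooth positive probability density, and $h_t\le\mu_t(e)$ because $h_t$ is the average of $\mu_t$ over the fibers of $G\to G_\alpha$. Apply \eqref{eq:jensen} at time $t/2$ with $f=h_{t/2}$ and $\Theta(u)=u\log u$, and integrate over $G$. Since $\int h_t\log h_t\,d\nu\ge0$, we get
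\[
\Big(\int_G|\nabla h_t|\,d\nu\Big)^2\le\int_G\frac{|\nabla h_t|^2}{h_t}\,d\nu
\le\frac2t\int_Gh_{t/2}\log h_{t/2}\,d\nu\le\frac2t\log\mu_{t/2}(e)\le4At^{-1-\lambda},
\]
where the first step is the Cauchy--Schwarz inequality. Finally, integration by parts gives
\[
\sum_{i\in J}X_iH_tg_i(x)=\sum_{i\in J}H_tX_ig_i(x)=-\int_G\sum_{i\in J}g_i(xy)\,X_ih_t(y)\,d\nu(y),
\]
and the last integrand is bounded in absolute value by $\||g|\|_\infty|\nabla h_t(y)|$.
\end{proof}

\subsection{Application to the intrinsic distance}

The next fact is known \cite{BSC2000}. We derive it from \eqref{eq:div} to keep the argument self-contained.

\begin{cor}\label{cor:top}
The distance $d$ is finite and defines the topology of $G$.
\end{cor}

\begin{proof}
Let $f\in\B(G)$ satisfy $\|\nabla f\|_\infty\le1$, and set $g=\arctan(f-f(e))$. Then $|g|\le2$ and $|\nabla g|\le1$. Since $LH_sg=-\sum_iX_iH_s(X_ig)$, integrating \eqref{eq:div} gives $\|g-H_tg\|_\infty\le Ct^{(1-\lambda)/2}$ for $t\le1$. Comparing the values at $x$ and $e$, and taking the supremum over $f$, we find
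\[
\arctan d(e,x)\le2Ct^{(1-\lambda)/2}+2\|\mu_t(x^{-1}\,\cdot)-\mu_t\|_1.
\]
Thus $d(e,x)\to0$ as $x\to e$. As $G$ is connected, $d$ is finite and continuous. It separates points because $\B(G)$ does, and a continuous distance on a compact space defines its topology.
\end{proof}

\section{Lipschitz spaces}

\subsection{Definition and compactness}

\begin{defn}
For $0<\theta\le1$ and an open set $\Omega\subset G$, let $\Lip_\theta(\Omega)$ be the Banach space of functions on $\Omega$ with finite norm
\[
\|f\|_{\Lip_\theta(\Omega)}=\sup_\Omega|f|+[f]_{\theta,\Omega},\qquad
[f]_{\theta,\Omega}=\sup_{x\ne y\in\Omega}\frac{|f(x)-f(y)|}{d(x,y)^\theta}.
\]
We omit $\Omega$ when $\Omega=G$. The seminorm $[f]_{\theta,\Omega}$ is written $\mathrm L^\infty_\theta(f;\Omega)$ in \cite{BCS}.
\end{defn}

For $0<\beta\le\theta$ one has
\begin{equation}\label{eq:interp}
[f]_\beta\le(2\|f\|_\infty)^{1-\beta/\theta}\,[f]_\theta^{\beta/\theta},
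\end{equation}
and similarly on $\Omega$. In particular, these spaces decrease as the exponent increases.

\begin{lem}\label{lem:compact}
Suppose that $\|f_n\|_{\Lip_\theta}\le K$ for all $n$, and that $\int f_n\phi\,d\nu$ converges for each $\phi\in\B(G)$. Then $f_n$ converges, in $\Lip_\beta$ for all $0<\beta<\theta$, to a function $f$ with $\|f\|_{\Lip_\theta}\le K$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:top} and the Arzel\`a--Ascoli theorem, $(f_n)$ is precompact in $\mathcal C(G)$. It has only one limit point, since $\B(G)$ is dense. So it converges uniformly, and we apply \eqref{eq:interp} to $f_n-f$.
\end{proof}

\subsection{A priori Lipschitz regularity}

\begin{lem}\label{lem:holder}
For $f\in\B(G)$, $0<\theta\le1$ and $t>0$, we have $\|\nabla H_tf\|_\infty\le2t^{(\theta-1)/2}[f]_\theta$.
\end{lem}

\begin{proof}
Fix a unit vector $X$. Put $r=\sqrt t$ and $g(x)=r^{-1}\int_0^rf(x\exp sX)\,ds$. Then $g\in\B(G)$ and $Xg(x)=r^{-1}(f(x\exp rX)-f(x))$. By \eqref{eq:dist}, $\|Xg\|_\infty\le r^{\theta-1}[f]_\theta$ and $\|f-g\|_\infty\le r^\theta[f]_\theta$. Hence \eqref{eq:grad} gives
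\[
|XH_tf|\le|H_tXg|+|\nabla H_t(f-g)|\le2r^{\theta-1}[f]_\theta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:apriori}
Let $0<\theta\le1$, $u\in\B(G)$ and $K=\|u\|_2+\|Lu\|_{\Lip_\theta}$. The following bounds hold with constants $C$ depending only on $A,\lambda,\theta,\beta$.
\begin{enumerate}
\item If $0<\beta\le\theta$ and $\beta<1$, then $\|u\|_{\Lip_1}+\|X_iu\|_{\Lip_1}+\|X_iX_ju\|_{\Lip_\beta}\le CK$ for all $i,j\in I$.
\item If $\lambda<\theta$, then $\big\|\sum_{i\in J}X_i^2u\big\|_{\Lip_{\theta-\lambda}}\le CK$ for every finite set $J\subset I$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f=Lu$, so that
\begin{equation}\label{eq:duhamel}
u=H_1u+\int_0^1H_tf\,dt.
\end{equation}
This gives first $\|u\|_\infty\le CK$, by \eqref{eq:ultra}, and then $\|\nabla u\|_\infty\le CK$, by \eqref{eq:grad}.

We treat all second order terms at once. For (i), let $T=XY$ with $X,Y$ unit vectors, and $\sigma=0$. For (ii), let $T=\sum_{i\in J}X_i^2$, $\sigma=\lambda$ and $\beta=\theta-\lambda$. In both cases $0<\beta<1$, $\beta\le\theta-\sigma$, and
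\[
\|TH_tg\|_\infty\le Ct^{-(1+\sigma)/2}\|\nabla g\|_\infty,\qquad g\in\B(G),\ 0<t\le1.
\]
Indeed, in the first case this is \eqref{eq:grad} applied to $Yg$, and in the second it is \eqref{eq:div} with $g_i=X_ig$. Writing $TH_t=H_{t/3}(TH_{t/3})H_{t/3}$ and using \eqref{eq:grad} for the leftmost factor, we deduce that
\begin{equation}\label{eq:T}
\|TH_tg\|_\infty+\sqrt t\,\|\nabla TH_tg\|_\infty\le Ct^{-(1+\sigma)/2}\|\nabla H_{t/3}g\|_\infty.
\end{equation}

For $g=u$ and $t=1$, the right side of \eqref{eq:T} is at most $CK$, so $\|TH_1u\|_{\Lip_1}\le CK$. For $g=f$, it is at most $CKt^{\beta/2-1}$ by Lemma \ref{lem:holder}. Therefore $\int_0^1\|TH_tf\|_\infty\,dt\le CK$ and, with $\delta=d(x,y)$,
\[
\int_0^1|TH_tf(x)-TH_tf(y)|\,dt\le CK\int_0^\infty t^{\beta/2-1}\min\Big\{1,\frac{\delta}{\sqrt t}\Big\}\,dt
=CK\Big(\frac2\beta+\frac2{1-\beta}\Big)\delta^\beta.
\]
By \eqref{eq:duhamel}, $\|Tu\|_{\Lip_\beta}\le CK$. This proves (ii) and the bound on $X_iX_ju$. It also gives $\|\nabla X_iu\|_\infty=\sup_X\|XX_iu\|_\infty\le CK$, which completes (i).
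\end{proof}

\section{Regularity of solutions}

We first recall the class of distributions in which the equation is posed. We then treat global solutions by approximation, and reduce local solutions to global ones.

\subsection{Distributions and a smoothing operator}

For $\ell\in I^n$, write $X^\ell=X_{\ell_1}\cdots X_{\ell_n}$. Since $L$ commutes with the $X_i$, the seminorms of \cite{BSC2005,BSC2006} take the form
\[
M_L^k(\phi)=\max_{n+2m\le k}\Big\|\Big(\sum_{\ell\in I^n}|X^\ell L^m\phi|^2\Big)^{1/2}\Big\|_\infty,\qquad\phi\in\B(G).
\]
The space $\mathcal T_L$ is the intersection of the completions of $\B(G)$ for these seminorms, and $\TL$ is its dual. All we use about an element $W\in\TL$ is that it is a linear functional on $\B(G)$ such that, for some $C$ and $k$,
\begin{equation}\label{eq:order}
|W(\phi)|\le CM_L^k(\phi),\qquad\phi\in\B(G).
\end{equation}
Integrable functions and finite measures are examples. The operators $X_i$, $L$ and $\omega(\sqrt L)$ act on linear functionals on $\B(G)$ by transposition. For instance, $LU=F$ means that $U(L\phi)=F(\phi)$ for all $\phi\in\B(G)$. Two functionals are equal in $\Omega$ if they agree on $\B_0(\Omega)$, and $W\in\Lip_\theta(\Omega)$ means that $W$ is equal in $\Omega$ to a function in that space.

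\begin{lem}\label{lem:split}
For each $r>0$, there are bounded real functions $\Phi,\Psi$ on $[0,\infty)$ with $\Phi(s)+s^2\Psi(s)=1$ and the following properties.
\begin{enumerate}
\item For every $\alpha$ and $\phi\in\mathcal C^\infty(G_\alpha)$, the support of $\Psi(\sqrt L)\phi$ lies within distance $r$ of $\supp\phi$ in $G_\alpha$.
\item For every $W\in\TL$, we have $\Phi(\sqrt L)W\in\Lip_1(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=2\lambda/(1+\lambda)$, which is less than $1$, and fix $\gamma\in(\kappa,1)$. Let $b_j=\varepsilon j^{-1/\gamma}$, $j\ge1$, with $\varepsilon$ chosen so that $\sum_jb_j=r/2$. Define
\[
\omega(s)=\prod_{j\ge1}\frac{\sin b_js}{b_js},\qquad\Phi=\omega^2.
\]
Every factor is at most $1$ in absolute value, and those with $j\le(\varepsilon s/2)^\gamma$ are at most $1/2$. Hence $|\omega(s)|\le2e^{-cs^\gamma}$ for some $c>0$.

(i) The function $\Phi$ is the characteristic function of a sum $\xi$ of independent uniform random variables, two on each interval $[-b_j,b_j]$. Thus $\Phi(s)=\mathbf E\cos(s\xi)$ with $|\xi|\le r$, and
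\[
\Psi(s):=\frac{1-\Phi(s)}{s^2}=\int_0^r\mathbf E\big[(|\xi|-\tau)_+\big]\cos(\tau s)\,d\tau.
\]
So $\Psi$ is bounded, and (i) follows from \eqref{eq:wave}.

(ii) Let $R\ge1$, and let $\psi\in\B(G)$ be a finite sum of eigenfunctions of $L$ with eigenvalues at most $R^2$. Applying \eqref{eq:ultra} to $\psi=H_t(e^{tL}\psi)$ with $t=R^{-2/(1+\lambda)}$ gives
\[
\|\psi\|_\infty\le e^{At^{-\lambda}+tR^2}\|\psi\|_2=e^{(A+1)R^\kappa}\|\psi\|_2.
\]
The same bound holds for each $X^\ell L^m\psi$, because the $X_i$ preserve eigenspaces. Also, $n$ integrations by parts give $\sum_{\ell\in I^n}\|X^\ell L^m\psi\|_2^2=\langle L^{n+2m}\psi,\psi\rangle$. Consequently
\[
M_L^k(\psi)\le R^ke^{(A+1)R^\kappa}\|\psi\|_2.
\]
Now expand $\phi\in\mathcal C^\infty(G_\alpha)$ in eigenfunctions, and group the terms for which the eigenvalue of $\sqrt L$ lies in $[R-1,R)$, $R=1,2,\dots$. The expansion converges in $\mathcal C^\infty(G_\alpha)$. Since $\gamma>\kappa$,
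\begin{equation}\label{eq:smooth}
M_L^k\big(\omega(\sqrt L)\phi\big)\le2\sum_{R\ge1}R^ke^{(A+1)R^\kappa-c(R-1)^\gamma}\|\phi\|_2=C_k\|\phi\|_2,
\end{equation}
with $C_k$ finite and independent of $\alpha$. Together with \eqref{eq:order}, this shows that $\omega(\sqrt L)W\in L^2(G)$. With $k=1$ and the density of $\B(G)$ in $L^2(G)$, it shows that $\omega(\sqrt L)$ maps $L^2(G)$ into $\Lip_1(G)$. As $\Phi=\omega^2$, (ii) follows.
\end{proof}

\subsection{Regularity for global solutions}

\begin{prop}\label{prop:global}
Let $0<\theta\le1$. The estimates of Proposition \ref{prop:apriori} hold for every $u\in L^2(G)$ with $Lu\in\Lip_\theta(G)$, and the derivatives $X_iu$, $X_iX_ju$ exist in the classical sense. If $\lambda<\theta$, then $-\sum_iX_i^2u$ converges to $Lu$ in $\Lip_\beta(G)$ for all $0<\beta<\theta-\lambda$.
\end{prop}

\begin{proof}
Choose probability densities $\rho_n\in\B(G)$ whose supports shrink to $e$, and put
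\[
u_n(x)=\rho_n*u(x)=\int_G\rho_n(y)u(y^{-1}x)\,d\nu(y).
\]
Then $u_n\in\B(G)$, $u_n\to u$ in $L^2$, and $\|u_n\|_2\le\|u\|_2$. Because $L$ and $d$ are left-invariant, $Lu_n=\rho_n*Lu$ and $\|Lu_n\|_{\Lip_\theta}\le\|Lu\|_{\Lip_\theta}$. So Proposition \ref{prop:apriori} bounds $u_n$ and its derivatives uniformly in $n$. These converge to $u$ and its derivatives when tested against $\B(G)$. By Lemma \ref{lem:compact}, the convergence is uniform and the bounds pass to the limit. Uniform convergence also shows that the derivatives of $u$ are classical derivatives along the curves $s\mapsto x\exp sX_i$.

If $\lambda<\theta$, the partial sums $S_Nu=-\sum_{i\le N}X_i^2u$ are thus bounded in $\Lip_{\theta-\lambda}$. For $\phi\in\B(G)$ and all large $N$ we have $S_N\phi=L\phi$, so that $\int(S_Nu)\phi\,d\nu=\int(Lu)\phi\,d\nu$. Lemma \ref{lem:compact} now gives the convergence.
\end{proof}

\subsection{Regularity for local distribution solutions}

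\begin{thm}\label{thm:main}
Assume $(\mathrm{CK}\lambda)$ with $0<\lambda<1$, and let $0<\theta\le1$. Let $U,F\in\TL$ satisfy $LU=F$, and suppose that $F\in\Lip_\theta(\Omega)$ for an open set $\Omega\subset G$. Then the following hold for every open set $\Omega_1\Subset\Omega$.
\begin{enumerate}
\item We have $U,X_iU\in\Lip_1(\Omega_1)$, and $X_iX_jU\in\Lip_\beta(\Omega_1)$ whenever $0<\beta\le\theta$ and $\beta<1$. These derivatives are classical, and their norms are bounded uniformly in $i,j\in I$.
\item If $\lambda<\theta$, the sums $\sum_{i\in J}X_i^2U$ over finite sets $J\subset I$ are bounded in $\Lip_{\theta-\lambda}(\Omega_1)$, and $-\sum_{i\in I}X_i^2U$ converges to $F$ in $\Lip_\beta(\Omega_1)$ for all $0<\beta<\theta-\lambda$.
\end{enumerate}
In particular, under $(\mathrm{CK}0^+)$, the functions $U$, $X_iU$, $X_iX_jU$ belong to $\Lip_\beta(\Omega_1)$, and the series converges to $F$ in that space, for every $0<\beta<\theta$.
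\end{thm}

\begin{proof}
By Proposition \ref{prop:global}, it suffices to find $u\in L^2(G)$ such that $Lu\in\Lip_\theta(G)$ and $u=U$ in $\Omega_1$. The last assertion then follows by taking $\lambda<\theta-\beta$.

Choose $\chi\in\B_0(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_1$. Let $\eta=\min\{2\chi,1\}$, and define $f=\eta F$ in $\Omega$ and $f=0$ elsewhere. Then $f\in\Lip_\theta(G)$. Indeed, $\eta\in\Lip_1(G)$, so that $f\in\Lip_\theta(\Omega)$, while for $x\in\Omega$ and $y\notin\Omega$ we have $|f(x)-f(y)|\le|\eta(x)-\eta(y)|\sup_\Omega|F|$.

Take $\Phi,\Psi$ from Lemma \ref{lem:split}, with $r>0$ so small that $r\|\nabla\chi\|_\infty\le1/2$, and set
\[
u=\Phi(\sqrt L)U+\Psi(\sqrt L)f.
\]
The first term is Lipschitz and the second is in $L^2$, so $u\in L^2(G)$. Since $L\Psi(\sqrt L)=1-\Phi(\sqrt L)$, Lemma \ref{lem:split}(ii) also gives
\[
Lu=f+\Phi(\sqrt L)(F-f)\in\Lip_\theta(G).
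\]
The same identity, with $LU=F$, gives $U-u=\Psi(\sqrt L)(F-f)$. It remains to check that this vanishes in $\Omega_1$.

Let $\phi\in\B_0(\Omega_1)$, and choose $\alpha$ with $\phi,\chi\in\mathcal C^\infty(G_\alpha)$. We have $\chi=1$ on $\supp\phi$, hence $\chi\ge1/2$ within distance $r$ of $\supp\phi$ in $G_\alpha$. By Lemma \ref{lem:split}(i), the test function $\Psi(\sqrt L)\phi$ is supported in $\{\chi\ge1/2\}$. This is a compact subset of $\Omega$ on which $f=F$. Therefore $(F-f)(\Psi(\sqrt L)\phi)=0$, as required.
\end{proof}

\begin{remark}\label{rem:compare}
The last assertion of Theorem \ref{thm:main} contains \cite[Proposition 6.14]{BCS}, and part (i) contains \cite[Proposition 6.16]{BCS}, which states that $U$ is H\"older of order $\theta$. In \cite[Proposition 6.18]{BCS}, the derivatives are shown to be H\"older of any order below $((1-\lambda)\theta-6\lambda)/(1+3\lambda)$ when $\lambda<\theta/(6+\theta)$. The series is shown to converge when $\lambda<\theta/(24+\theta)$, in orders below
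\[
\frac1{1+3\lambda}\Big(\frac{(1-\lambda)^2\theta-8\lambda}{1+3\lambda}-4\lambda\Big).
\]
In these ranges $\lambda<\theta$ and both bounds are smaller than $\theta-\lambda$, so that proposition follows as well.
\end{remark}

\begin{remark}
The theorem covers weak solutions defined only in $\Omega$. Suppose that $v\in L^1_{\mathrm{loc}}(\Omega)$, $F\in\Lip_\theta(\Omega)$, and $\int vL\phi\,d\nu=\int F\phi\,d\nu$ for all $\phi\in\B_0(\Omega)$. Choose an open set $\Omega'$ with $\Omega_1\Subset\Omega'\Subset\Omega$, and apply the theorem in $\Omega'$ to $U=\mathbf 1_{\Omega'}v$.
\end{remark}

\subsection{Optimality of the exponent}\label{sec:sharp}

\begin{prop}
For each $\lambda\in(0,1)$, there is a Laplacian $L$ on $\mathbb T^\infty$ satisfying $(\mathrm{CK}\lambda)$ with the following properties. For $0<\theta\le1$, let $\mathcal Y_\theta=\{u\in\mathcal C(\mathbb T^\infty):Lu\in\Lip_\theta\}$.
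\begin{enumerate}
\item If $\max\{\theta-\lambda,0\}<\beta\le1$, there is $u\in\mathcal Y_\theta$ for which the partial sums of $\sum_iX_i^2u$ are unbounded in the seminorm $[\,\cdot\,]_\beta$.
\item If $\theta<\lambda$, there is $u\in\mathcal Y_\theta$ for which this series diverges at some point.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\mathbb T=\mathbb R/2\pi\mathbb Z$. Divide the positive integers into consecutive intervals $J_1,J_1',J_2,J_2',\dots$ with $\#J_k=\#J_k'=4^k$. For $i\in J_k\cup J_k'$, let $X_i=\sqrt{a_i}\,\partial_i$ with $a_i=4^{k/\lambda}$. The heat kernel is a uniformly convergent product of one-dimensional heat kernels. Since $\log\sum_{n\in\mathbb Z}e^{-n^2s}\le C\min\{s^{-\lambda/2},s^{-2\lambda}\}$, we have
\[
\log\mu_t(e)\le Ct^{-\lambda}\sum_{k\ge1}\min\{(4^kt^\lambda)^{1/2},(4^kt^\lambda)^{-1}\}\le Ct^{-\lambda}.
\]
Thus $(\mathrm{CK}\lambda)$ holds.

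Fix $\zeta\in\mathcal C_0^\infty((-1,1))$ with $\zeta(s)=s$ near $0$. For $k\ge1$, write $N=4^k$, $a=N^{1/\lambda}$, $T_k=\sum_{i\in J_k}X_i^2$, and
\[
g(x)=N^{-1/2}\Big(\sum_{i\in J_k}\cos x_i-\sum_{i\in J_k'}\cos x_i\Big),\qquad u_k=\zeta(g).
\]
We have $Lg=ag$, $|\nabla g|^2\le2a$ and $\big|\nabla|\nabla g|^2\big|\le2a^{3/2}$. Hence $Lu_k=ag\zeta'(g)-\zeta''(g)|\nabla g|^2$ satisfies $\|Lu_k\|_\infty\le Ca$ and $\|\nabla Lu_k\|_\infty\le Ca^{3/2}$. By \eqref{eq:interp},
\[
\|u_k\|_{\mathcal Y_\theta}:=\|u_k\|_\infty+\|Lu_k\|_{\Lip_\theta}\le Ca^{1+\theta/2}.
\]

Let $z$ be the point with all coordinates equal to $\pi/3$. Then $u_k=g$ near $z$, so
\[
T_ku_k(z)=-\tfrac12a\sqrt N=-\tfrac12a^{1+\lambda/2}.
\]
Let $z_k$ be obtained from $z$ by adding $2N^{-1/2}$ to each coordinate in $J_k$. Then $g(z_k)\le-\sqrt3$, so $T_ku_k(z_k)=0$. Moreover $d(z,z_k)\le2a^{-1/2}$, by \eqref{eq:dist} with $X=N^{-1/2}\sum_{i\in J_k}X_i$.

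By Proposition \ref{prop:global}, the linear functionals
\[
u\mapsto\frac{T_ku(z)-T_ku(z_k)}{d(z,z_k)^\beta},\qquad u\mapsto T_ku(z)
\]
are continuous on the Banach space $\mathcal Y_\theta$. Testing on $u_k$ shows that their norms are at least $ca^{(\lambda+\beta-\theta)/2}$ and $ca^{(\lambda-\theta)/2}$ respectively, with $c>0$ independent of $k$. Since $T_ku$ is a difference of two partial sums, the uniform boundedness principle gives (i) and (ii).
\end{proof}

\end{document}
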